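\documentclass[12pt,reqno]{amsart}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Comparison of Gel'fand problems]{Comparison principle and sharp criteria\\ for bifurcation diagrams\\ of Gel'fand problems in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet problem for $\Delta u+\lambda f(u)=0$ in the unit ball of $\R^N$ has the same type of bifurcation diagram as the classical Gel'fand problem for every increasing log-convex $f$: the curve oscillates for $3\le N\le 9$ and is monotone for $N\ge 10$.
The main tool is a comparison principle, by which monotonicity of the curve is preserved when $f'^2/(ff'')$, regarded as a function of $f'$, is decreased.
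For $N\ge 10$ we deduce that the one-sided bound $f'^2/(ff'')\le q_{JL}$ implies monotonicity, even after a Hardy-type remainder with the optimal constant is added.
When this quotient tends to $q_{JL}$ from above, the curve oscillates if and only if an explicit linear ODE is oscillatory.
\end{abstract}
\maketitle

\section{\bf Introduction and main theorems}
This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
\Delta u+\lambda f(u)=0,\quad u>0 & \text{in}\ B,\\
u=0 & \text{on}\ \partial B,
\end{cases}
\end{equation}
in the unit ball $B$ of $\R^N$, $N\ge 3$, with $\lambda>0$.
Every nonlinearity is assumed to satisfy
\begin{equation}\label{f}
f\in C^2[0,\infty),\qquad f,\ f',\ f''>0\ \text{on}\ [0,\infty),\qquad \lim_{u\to\infty}f'(u)=\infty.
\end{equation}
Classical solutions are radial \cite{GNN79}, and they form a curve $\lambda=\lambda(\alpha)$, where $\alpha=u(0)>0$.
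A singular solution is a radial solution in $\overline B\setminus\{0\}$ that tends to $\infty$ at the origin.
Suppose that $\lambda(\alpha)\to\lambda^*\in(0,\infty)$ as $\alpha\to\infty$, and that there is a singular solution for $\lambda=\lambda^*$.
We then say that the diagram, or $f$ itself, is of
\begin{itemize}
\item {\bf Type I} if $\lambda(\alpha)-\lambda^*$ changes sign for arbitrarily large $\alpha$,
\item {\bf Type II} if $\lambda(\alpha)$ is strictly increasing on $(0,\infty)$.
\end{itemize}
By Joseph--Lundgren \cite{JL72}, $e^u$ is of Type I for $3\le N\le 9$ and of Type II for $N\ge 10$.

The theory for general $f$ is based on the quotient $f'^2/(ff'')$ of Dupaigne--Farina \cite{DF10}. Let
$$
q_f=\lim_{u\to\infty}\frac{f'(u)^2}{f(u)f''(u)},\qquad q_S=\frac{N+2}{4},\qquad q_{JL}=\frac{N-2\sqrt{N-1}}{4},
$$
and $F(u)=\int_u^\infty \di s/f(s)$.
Note that $q_{JL}\ge1$ for $N\ge 10$, with equality for $N=10$.
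The closest earlier results are the following. In each of them the limit $q_f$ exists.
\begin{itemize}
\item Miyamoto \cite{M18}: if $q_{JL}<q_f<q_S$, then $f$ is of Type I.
\item Miyamoto--Naito \cite{MN24}: if $N\ge10$, $q_f\le q_{JL}$, and $q_0\le f'^2/(ff'')\le q_1$ on $[0,\infty)$ with $q_1(2N-4q_0)\le (N-2)^2/4$, then $f$ is of Type II.
Two-sided bounds of this kind are also used for entire solutions in \cite{MN26}.
\item Kumagai \cite{K25}: let $N\ge 10$ and $(f'F-q_{JL})(-\log F)^k\to\gamma$, where $0<k\le2$.
Put $\gamma_k=0$ for $k<2$ and $\gamma_2=1/(4\sqrt{N-1})$.
If $\gamma>\gamma_k$, then $f$ is of Type I. If $\gamma<\gamma_k$, then $f(\cdot+c)$ is of Type II for large $c$.
\item Kumagai--Miyamoto \cite{KM26}: if $N\ge 10$ and $f=e^g$ with $g\in C^3[0,\infty)$ and
\begin{equation}\label{g}
g'>0,\qquad g''>0,\qquad g'^2-g''\ge0,\qquad 2g''^2-g'g'''>0,
\end{equation}
then $f$ is of Type II. This gives their main theorem, which treats $\exp((u+1)^p)$, $p>1$, and the iterated exponentials for $N=10$.
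\end{itemize}

Our first theorem shows that, of \eqref{g}, only monotonicity and convexity are needed.
It does not assume that $q_f$ exists.

\begin{theorem}\label{T1}
Let $f=e^g$, where $g\in C^2[0,\infty)$, $g'>0$ and $g''\ge0$.
Then $f$ is of Type I for $3\le N\le 9$ and of Type II for $N\ge10$.
\end{theorem}

To go beyond log-convex functions, we regard the quotient as a function of the slope of $f$.
Define $Q_f:[0,\infty)\to(0,\infty)$ by
$$
Q_f(\ell)=\frac{f'(u)^2}{f(u)f''(u)},\qquad \ell=\log\frac{f'(u)}{f'(0)}.
$$
Thus $f$ is log-convex if and only if $Q_f\le1$.

\begin{theorem}\label{T2}
Let $f$ and $\bar f$ satisfy \eqref{f} and $Q_f\le Q_{\bar f}$ on $[0,\infty)$.
If $\bar f$ is of Type II, then so is $f$.
\end{theorem}

Hence an upper bound on $Q_f$ forces Type II exactly when the nonlinearity that attains the bound is of Type II.
The next theorem identifies these bounds among those above $q_{JL}$, up to a shift of $\ell$ that depends only on $N$.

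\begin{theorem}\label{T3}
Let $N\ge10$, and let $f$ satisfy \eqref{f}.\\
(i) Suppose that there is a positive $z\in C^2[0,\infty)$ such that
\begin{equation}\label{super}
z''+\sqrt{N-1}\,(Q_f-q_{JL})_+\,z\le0\ \ \text{on}\ [0,\infty),\qquad z'(0)\le 2z(0).
\end{equation}
Then $f$ is of Type II.\\
(ii) There is $L=L(N)$ with the following property.
If $Q_f\ge q_{JL}$ on $[0,\infty)$ and $f$ is of Type II, then
\begin{equation}\label{lin}
z''+\sqrt{N-1}\,(Q_f(\ell)-q_{JL})\,z=0
\end{equation}
has a positive solution on $[L,\infty)$ with $z'(L)\le 2z(L)$.
\end{theorem}

The choice $z=(\ell+\frac14)^{1/2}$ in (i) gives the following.

\begin{corollary}\label{C}
Let $N\ge10$, and let $f$ satisfy \eqref{f}. If
$$
Q_f(\ell)\le q_{JL}+\frac{1}{4\sqrt{N-1}\,(\ell+\frac14)^2}\quad\text{for}\ \ell\ge0,
$$
then $f$ is of Type II. In particular, this holds if $f'^2/(ff'')\le q_{JL}$ on $[0,\infty)$.
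\end{corollary}

The constants $q_{JL}$ and $1/(4\sqrt{N-1})$ are both optimal, by the following classification (see Example~\ref{E3}).
Here \eqref{lin} is called oscillatory if its solutions have arbitrarily large zeros.

\begin{theorem}\label{T4}
Let $N\ge10$, and let $f$ satisfy \eqref{f}. Assume that $q_f=q_{JL}$ and that $Q_f(\ell)\ge q_{JL}$ for large $\ell$.
Then $f$ is of Type I if and only if \eqref{lin} is oscillatory.
If \eqref{lin} is not oscillatory, then $f(\cdot+c)$ is of Type II for all large $c$.
\end{theorem}

As an application, let $N=10$ and $f(u)=e^u(1+u)^\gamma$ with $\gamma>-1$.
By \cite{K25}, $f$ is of Type I for $\gamma>1/12$, and the curve has at most finitely many turning points for $\gamma<1/12$.
We show in Example~\ref{E2} that $f$ is of Type II for all $\gamma\le1/12$, including the endpoint.

When $Q_f-q_{JL}$ changes sign for arbitrarily large $\ell$, we obtain only the sufficient condition \eqref{super}.
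We also note that hypotheses on $f'F$, as in \cite{K25,MN26}, are averaged conditions, and they are not formally contained in ours.

\bigskip
Let us describe the method.
The proof in \cite{KM26} constructs a stable singular subsolution for the given $f$, and this is where $g'''$ enters.
We instead compare solutions of two different equations through their potentials $f'(v)$ and $\bar f'(\bar v)$.
The radial equation itself does not preserve order.
However, after a Wronskian is added as a third unknown, the differences satisfy a cooperative system (Lemma~\ref{key}).
This reduces Theorem~\ref{T3} to nonlinearities with $Q_f=q_{JL}$ for large $\ell$, for which we find explicit barriers.

Several ingredients are classical.
The variables $m$ and $X$ below are versions of Milne's homology variables, and the Lyapunov function in Section~5 is Volterra's.
The variable $x$ in Section~4 corresponds to dividing a solution of the linearized equation by $v'$, as in Cabr\'e--Capella \cite{CC06}.
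A cubic integral like the one in the proof of Theorem~\ref{T4} appears in \cite{KO26}.

\bigskip
Section~2 contains criteria for the two types and a change of variables.
Theorem~\ref{T2} is proved in Section~3, Theorem~\ref{T3} in Section~4, and Theorems~\ref{T1} and \ref{T4} in Section~5.
Section~6 is devoted to examples.

\section{\bf Preliminaries}
Replacing $f(u)$ by $c_1f(c_2u)$ changes neither the type nor $Q_f$. We therefore assume that $f(0)=f'(0)=1$. We write
$$
a=\frac{N-2}{2}.
$$
Let $v(r,\alpha)$ be the solution of
\begin{equation}\label{ode}
v''+\frac{N-1}{r}v'+f(v)=0
\end{equation}
with $v(0)=\alpha$ and $v'(0)=0$.
It decreases to a first zero $r_0(\alpha)$, and $\lambda(\alpha)=r_0(\alpha)^2$.
When $v$ is needed beyond $r_0(\alpha)$, we use a positive $C^1$ extension of $f$ that is bounded on $(-\infty,0]$.
The function $\varphi=\partial_\alpha v$ solves
\begin{equation}\label{linearized}
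\varphi''+\frac{N-1}{r}\varphi'+f'(v)\varphi=0.
\end{equation}

\subsection{Singular solution}
The following known result is used only for Theorem~\ref{T3}~(ii) and Theorem~\ref{T4}.
Part (i) is due to \cite{MN23}. Part (ii) follows from \cite[Theorem~3.1]{BV97}, because $v^*\in H^1$.
See \cite[Propositions~1.2 and 2.1, Lemma~2.2]{KM26}.

\begin{proposition}\label{known}
Assume \eqref{f}, and assume that $q_f$ exists and $q_f<q_S$.\\
(i) Equation \eqref{ode} has a unique singular solution $v^*$. It has a first zero $r^*$, and $v(\cdot,\alpha)\to v^*$ in $C^2_{loc}(0,r^*]$ as $\alpha\to\infty$. Moreover,
$$
-r^{N-1}v^{*\prime}(r)=\int_0^rf(v^*)s^{N-1}\di s,\qquad \lim_{r\to0}r^2f'(v^*)=q_f(2N-4q_f).
$$
(ii) If $\int(|\nabla\phi|^2-f'(v^*)\phi^2)\ge0$ for all $\phi\in C^1_0(B_{r^*})$, then $f$ is of Type II.
\end{proposition}

\subsection{Behavior of the first zero}
The next two lemmas are standard.

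\begin{lemma}\label{LII}
If $\varphi(\cdot,\alpha)>0$ on $[0,r_0(\alpha)]$ for all $\alpha>0$, then $f$ is of Type II.
Conversely, if $f$ is of Type II, then $\varphi(\cdot,\alpha)>0$ on $[0,r_0(\alpha))$ for all $\alpha>0$.
\end{lemma}
\begin{proof}
Under the first hypothesis, $r_0'=-\varphi(r_0)/v'(r_0)>0$.
For $r\le r_0(\alpha)$ we have $-\Delta\varphi\ge f'(v(r))\varphi$ in $B_r$. Hence $r^2f'(v(r,\alpha))$ is at most the first Dirichlet eigenvalue of $B$.
It follows that $r_0(\alpha)$ has a finite limit $r^*$, and that $v(\cdot,\alpha)$ is uniformly bounded away from $r=0$.
By \eqref{ode} and the monotonicity in $\alpha$, $v(\cdot,\alpha)$ converges in $C^2_{loc}(0,r^*]$ to a solution that vanishes at $r^*$.
The limit is singular, since it lies above every $v(\cdot,\alpha)$ near $r=0$.

If $f$ is of Type II, then each classical solution of \eqref{P} is the only one for its $\lambda$. Thus it is the minimal solution, and its first linearized eigenvalue is nonnegative (see \cite{BV97}).
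A zero of $\varphi$ in $(0,r_0)$ would make this eigenvalue negative.
\end{proof}

\begin{lemma}\label{LI}
Let $v^*$ be a singular solution of \eqref{ode} with first zero $r^*$, and let $v(\cdot,\alpha)\to v^*$ in $C^1_{loc}(0,r^*]$.
If the solutions of \eqref{linearized} with $v=v^*$ have zeros accumulating at $0$, then $f$ is of Type I.
\end{lemma}
\begin{proof}
The convergence gives $r_0(\alpha)\to r^*$.
The function $d_\alpha=v^*-v(\cdot,\alpha)$ is positive near $0$, locally uniformly in $\alpha$.
It solves an equation of the form \eqref{linearized} whose potential tends to $f'(v^*)$ locally uniformly.
Hence the number of its zeros in $(0,r^*]$ tends to $\infty$.
The Pr\"ufer angle of $d_\alpha$ at $r^*$ is therefore a continuous function of $\alpha$ that tends to $\infty$.
Thus $d_\alpha(r^*)$ changes sign for arbitrarily large $\alpha$, and it has the sign of $r^*-r_0(\alpha)$.
\end{proof}

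\subsection{Transformation}
For a continuous function $Q:\R\to(0,\infty)$, define $U$ and $f$ by
\begin{equation}\label{U}
U(\ell)=\int_0^\ell Q(\sigma)\exp\Big(\int_0^\sigma(Q-1)\Big)\di\sigma,\qquad f(U(\ell))=\exp\int_0^\ell Q.
\end{equation}
Then $f$ is $C^2$ on the interval $U(\R)$, $f'(U(\ell))=e^\ell$, $f''>0$, and $f'^2/(ff'')=Q(\ell)$ at $U(\ell)$.
If $Q\ge1$, then $U(\infty)=\infty$ and \eqref{f} holds.
Conversely, every normalized $f$ satisfying \eqref{f} is given on $[0,\infty)$ by \eqref{U}, where $Q=Q_f$ is extended by a constant to $\ell<0$.

For a solution $v$ of \eqref{ode} with $v'<0$, let $t=\log r$ and
$$
\ell=\log f'(v),\qquad m=-\frac{rf(v)}{v'},\qquad Y=r^2f'(v)=e^{2t+\ell},\qquad X=\frac Ym.
$$
A dot denotes $\di/\di t$. Equation \eqref{ode} is equivalent to
\begin{equation}\label{sys}
\dot m=m(N-m)-Y,\qquad Q(\ell)\dot\ell=-X.
\end{equation}
We call a solution $(m,\ell)$ of \eqref{sys} with $m>0$ an \emph{orbit} for $Q$. Along an orbit,
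\begin{equation}\label{X}
\dot X=X^2-2aX+Y-\frac{X^2}{Q(\ell)}.
\end{equation}
If $\varphi$ solves \eqref{linearized} and does not vanish, then $\rho=-r\varphi'/\varphi$ solves
\begin{equation}\label{ric}
\dot\rho=\rho^2-2a\rho+Y.
\end{equation}
For $v=v(\cdot,\alpha)$ and $\varphi=\partial_\alpha v$, integration of \eqref{ode} and \eqref{linearized} from $0$ shows that $m<N$ on $(0,r_0]$, and that
\begin{equation}\label{origin}
m\to N,\qquad X\to0,\qquad \rho=\frac{f'(\alpha)}{N}r^2+o(r^2)\qquad\text{as}\ r\to0.
\end{equation}

\section{\bf Comparison principle}
Let $(m,\ell)$ be an orbit for $Q$, and let $(\bar m,\bar\ell)$ be an orbit for $\bar Q$. Objects attached to $\bar Q$ carry a bar.
Let $\bar\rho$ solve \eqref{ric} with $\bar Y$ in place of $Y$. We set
$$
w=\bar U(\ell),\qquad \bar v=\bar U(\bar\ell),\qquad P=\frac{r^2\bar f(w)}{m},\qquad \bar P=\frac{r^2\bar f(\bar v)}{\bar m},
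$$
$$
d=\bar v-w,\qquad W=P-\bar P+\bar\rho\,d.
$$
Thus $w$ is the point at which $\bar f$ has the slope $f'(v)$. In particular,
$$
\bar Y-Y=\beta d,\qquad\text{where}\quad \beta=r^2\int_0^1\bar f''(w+\theta d)\di\theta>0.
$$

\begin{lemma}\label{key}
Suppose that both orbits and $\bar\rho$ are defined on $[t_1,t_2]$, and that $Q(\ell(t))\le\bar Q(\ell(t))$ there. If the inequalities
\begin{equation}\label{four}
\bar\rho\ge\bar X,\qquad d\ge0,\qquad m\ge\bar m,\qquad W\ge0
\end{equation}
hold at $t_1$, then they hold on $[t_1,t_2]$. In particular, $Y\le\bar Y$ on $[t_1,t_2]$.
\end{lemma}
\begin{proof}
By \eqref{X} and \eqref{ric},
\begin{equation}\label{k1}
(\bar\rho-\bar X)\dot{}\ge(\bar\rho+\bar X-2a)(\bar\rho-\bar X),
\end{equation}
so the first inequality persists. By \eqref{sys},
\begin{equation}\label{k2}
(m-\bar m)\dot{}=(N-m-\bar m)(m-\bar m)+\beta d.
\end{equation}
Let $h=(\bar Q(\ell)/Q(\ell)-1)P\ge0$. From \eqref{U} and \eqref{sys} we obtain
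\begin{align*}
\dot w&=-P-h, & \dot P&=-2aP+r^2\bar f(w)-hX,\\
\dot{\bar v}&=-\bar P, & \dot{\bar P}&=-2a\bar P+r^2\bar f(\bar v).
\end{align*}
Hence
\begin{equation}\label{k3}
\dot d=W-\bar\rho\,d+h\ge W-\bar\rho\,d,
\end{equation}
and, by the equation for $\bar\rho$,
$$
\dot W=(\bar\rho-2a)W+r^2\left\{\bar f(w)-\bar f(\bar v)-\bar f'(\bar v)(w-\bar v)\right\}+h(\bar\rho-X).
$$
The term in braces is nonnegative by convexity. Moreover,
$$
\bar\rho-X\ge\bar X-X=\frac{\beta d+X(m-\bar m)}{\bar m}.
$$
Therefore
\begin{equation}\label{k4}
\dot W\ge(\bar\rho-2a)W+\frac{h\beta}{\bar m}\,d+\frac{hX}{\bar m}(m-\bar m).
\end{equation}
Now \eqref{k2}--\eqref{k4} form a system of linear differential inequalities for $(m-\bar m,d,W)$. Its coefficients are continuous, and the off-diagonal ones are nonnegative.
The evolution matrix of such a system has nonnegative entries, so the three components remain nonnegative.
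\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\alpha>0$, and choose $\bar\alpha$ with $\bar f'(\bar\alpha)>f'(\alpha)$.
We consider the orbits of $v(\cdot,\alpha)$ and $\bar v(\cdot,\bar\alpha)$, whose first zeros are $r_0$ and $\bar r_0$.
By Lemma~\ref{LII}, $\bar\varphi>0$ on $[0,\bar r_0)$. We take $\bar\rho=-r\bar\varphi'/\bar\varphi$.

We check \eqref{four} for small $r$.
As $r\to0$, $w$ tends to some $w_0<\bar\alpha$, so $d>0$. By \eqref{origin} and strict convexity,
$$
W=\frac{r^2}{N}\left\{\bar f(w_0)-\bar f(\bar\alpha)-\bar f'(\bar\alpha)(w_0-\bar\alpha)+o(1)\right\}>0.
$$
The functions $\bar\rho-\bar X$ and $m-\bar m$ tend to $0$ as $t\to-\infty$, and their coefficients in \eqref{k1} and \eqref{k2} are negative for $t\ll0$.
If one of them were negative at such a time, then it would be still smaller at all earlier times, which is impossible.
Thus \eqref{four} holds for small $r$.

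By Lemma~\ref{key}, $f'(v)\le\bar f'(\bar v)$ for $r\le\min\{r_0,\bar r_0\}$.
Since $f'(0)=\bar f'(0)$, this implies $r_0\le\bar r_0$.
If $\varphi$ had a first zero $r_1\le r_0$, then
$$
0\ge r_1^{N-1}\varphi'(r_1)\bar\varphi(r_1)=\int_0^{r_1}\left(\bar f'(\bar v)-f'(v)\right)\varphi\bar\varphi\,r^{N-1}\di r>0.
$$
Hence $\varphi>0$ on $[0,r_0]$, and Lemma~\ref{LII} applies.
\end{proof}

\section{\bf Type II bifurcation}
In this section $N\ge10$. We write
$$
b=\sqrt{N-1}\ge3,\qquad q=q_{JL}=\frac{(b-1)^2}{4}\ge1,\qquad m_0=N-2q=\frac{(b+1)^2}{2}\ge8.
$$
Then $2qm_0=a^2$, $m_0-2q=2b$, and $a-2q=b-1$.
In particular, $m\equiv m_0$, $Y\equiv a^2$ is an orbit for $Q\equiv q$, with $X\equiv2q$. We call it the constant orbit.

\subsection{Truncated nonlinearities}
Let $k\ge0$ be a continuous function on $\R$ that vanishes for large $\ell$. Let $\bar Q=q+k$, and define $\bar f$ by \eqref{U}.
Let $(\bar m,\bar\ell)$ be the orbit for $\bar Q$ that coincides with the constant orbit for $t\ll0$.
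It represents a singular solution $\bar v$, which reaches $0$ at some $r=e^T$. Thus $\bar\ell(T)=0$.

Let $\bar\rho$ be the solution of \eqref{ric} along this orbit with $\bar\rho=a$ for $t\ll0$, and let $I\subset(-\infty,T]$ be its maximal interval of existence.
Let $\mu(\ell)\ge0$ be the maximally extended solution of
\begin{equation}\label{mu}
\mu'+\mu^2+bk=0,\qquad \mu=0\ \text{for large}\ \ell.
\end{equation}
We also write $\mu$ for $\mu(\bar\ell(t))$, which is nondecreasing in $t$. Define
$$
\omega=-\dot{\bar\ell}=\frac{\bar X}{q+k}>0,\qquad y=\log\frac{\bar Y}{a^2},\qquad A=m_0-\bar m,
$$
$$
x=\frac{\bar\rho-a-A}{2},\qquad D=qy+\log\frac{m_0}{\bar m},\qquad \xi=\mu-bD.
$$
The functions $y$, $A$, $x$, $D$ and $\xi$ vanish for $t\ll0$.

\begin{lemma}\label{ident}
On $I$ we have $y,A,x\ge0$ and
\begin{equation}\label{i1}
\dot y=2-\omega,\qquad \dot A=a^2(e^y-1)-2bA+A^2,
\end{equation}
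\begin{equation}\label{i2}
\dot x=2x^2+(b+2x)A.
\end{equation}
On the part of $I$ where $\mu$ is defined,
\begin{equation}\label{i3}
\dot\xi=\mu^2\omega+bA,\qquad 0\le\xi\le\mu-bqy.
\end{equation}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{key} with $Q\equiv q$ and the constant orbit.
For $t\ll0$ we have $\bar\rho=a>2q=\bar X$ and $d=m-\bar m=W=0$. Hence $y\ge0$ and $A\ge0$ on $I$.

Since $\bar m(N-\bar m)=a^2+2bA-A^2$, \eqref{i1} follows from \eqref{sys}. By \eqref{ric},
$$
2\dot x=(2x+A)^2+\bar Y-a^2-\dot A=4x^2+4xA+2bA.
$$
This is \eqref{i2}, and it implies $x\ge0$. Finally,
$$
\dot D=q(2-\omega)-(N-\bar m-\bar X)=k\omega-A,\qquad \dot\mu=(\mu^2+bk)\omega.
$$
This gives the equation in \eqref{i3}, and hence $\xi\ge0$. The upper bound follows from $D\ge qy$.
\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem~\ref{T3} (i)]
Fix $\alpha>0$. Let $k=\chi\,(Q_f-q)_+$, where $0\le\chi\le1$ is continuous, equals $1$ for $\ell\le\log f'(\alpha)$, and vanishes for large $\ell$.
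The function $z$ in \eqref{super} is positive and concave, so $z'\ge0$.
Hence $\mu_1=z'/z$ satisfies $\mu_1'+\mu_1^2+bk\le0$ and $0\le\mu_1\le2$.
Comparison with \eqref{mu} shows that $\mu$ is defined on $[0,\infty)$ and that $\mu\le\mu_1\le2$.

We first show that $I=(-\infty,T]$. By \eqref{i3} we have, on $I$,
$$
\Gamma:=1-\xi\Big(y+\frac1b\Big)\ge1-(2-3y)\Big(y+\frac13\Big)\ge\frac14.
$$
Let $x_+=\xi/\Gamma$. Then $0\le x_+\le8$ and $1/\Gamma=1+x_+(y+1/b)\ge1+x_+/b$.
Using \eqref{i1}, \eqref{i3} and $\mu\ge\xi$, we obtain
$$
\dot x_+=\frac{\dot\xi+\xi^2\dot y}{\Gamma^2}\ge\frac{2\xi^2+bA}{\Gamma^2}\ge2x_+^2+(b+2x_+)A.
$$
By \eqref{i2}, $0\le x\le x_+\le8$ on $I$. Since $0\le A<m_0$, the function $\bar\rho$ is bounded on $I$. Thus $I=(-\infty,T]$.

Next we apply Lemma~\ref{key} to the orbit $(m,\ell)$ of $v(\cdot,\alpha)$, along which $Q_f\le\bar Q$.
As $t\to-\infty$, $w$ is bounded, $d\to\infty$, and $m-\bar m\to N-m_0>0$.
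Since $(\bar f/\bar f')'\le1$, for $t\ll0$ we have $\bar P=2q\bar f(\bar v)/\bar f'(\bar v)\le2q(\bar v+1)$. Therefore
$$
W\ge(a-2q)\bar v-2q-aw\to\infty.
$$
Thus \eqref{four} holds for $t\ll0$, and $Y\le\bar Y$ for $t\le\min\{T,\log r_0(\alpha)\}$. As before, this implies $\log r_0(\alpha)\le T$.

By \eqref{origin}, $\rho=-r\varphi'/\varphi$ is less than $\bar\rho$ for $t\ll0$.
By \eqref{ric}, $\rho\le\bar\rho$ as long as $\varphi>0$ and $r\le r_0(\alpha)$.
At a first zero of $\varphi$ we would have $\rho\to+\infty$.
Hence $\varphi>0$ on $[0,r_0(\alpha)]$, and Lemma~\ref{LII} applies.
\end{proof}

\subsection{Necessity}
\begin{proof}[Proof of Theorem~\ref{T3} (ii)]
Since $3b+2<4b$, we can fix $\e=\e(N)\in(0,\frac1{10})$ such that
\begin{equation}\label{eps}
\frac{\e}{3b+2}-25bm_0\e^2\ge\frac{\e}{4b}.
\end{equation}
Let $L=6+4b/\e$. Let $k_j=\chi_j(Q_f-q)$, where $\chi_j(\ell)=\min\{1,(j-\ell)_+\}$, and let $\mu_j$ solve \eqref{mu} with $k=k_j$.
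It suffices to show that $\mu_j<\e$ on $[L,\infty)$ for all $j$.
Indeed, $\mu_j$ then increases to a solution $\mu_\infty\le\e$ of $\mu'+\mu^2+b(Q_f-q)=0$ on $[L,\infty)$, and we take $z=\exp\int_L^\ell\mu_\infty$.

Suppose that $\mu_j(\ell_0)=\e$ for some $j$ and some $\ell_0\ge L$.
We cut off $k_j$ in a short interval to the left of $\ell_0$.
Since $(1/\e-5)^{-1}<2\e$, this gives a function $k$ such that
$$
0\le k\le Q_f-q,\qquad \mu(\ell_0)=\e,\qquad \mu\le2\e\ \text{on}\ [\ell_0-5,\infty).
$$
We use the notation of Subsection 4.1 for this $k$, and we define $t_0$ by $\bar\ell(t_0)=\ell_0$.

\smallskip
\noindent{\it Step 1. $I\supset(-\infty,T)$.}
By Theorem~\ref{T2}, with the roles of $f$ and $\bar f$ exchanged, $\bar f$ is of Type II.
By Proposition~\ref{known}~(i), $\bar v$ is the limit of the regular solutions for $\bar f$.
Lemma~\ref{LII}, Sturm's separation theorem and continuous dependence then show that no nontrivial solution of the linearized equation at $\bar v$ has two zeros in $(0,e^T)$.
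Suppose that the solution equal to $r^{-a}$ near $0$ had a zero in $(0,e^T)$.
Then, for small $\delta>0$, the solution equal to $r^{-a}(1+\delta\log r)$ near $0$ would have two.
Hence $\bar\rho$ exists on $(-\infty,T)$.

\smallskip
\noindent{\it Step 2. A lower bound for $\xi$.}
As long as $\bar\ell\ge\ell_0-5$, Lemma~\ref{ident} gives $0\le y\le D\le\mu/b<1/15$, and hence
\begin{equation}\label{om}
\omega\le\frac{\bar X}{q}=\frac{2m_0e^y}{\bar m}\le2e^D\le2+4D<\frac52.
\end{equation}
Therefore $t_0+2<T$, and these bounds and $\mu\le2\e$ hold for $t\le t_0+2$.
For such $t$ we have $\bar m\ge m_0e^{-D}\ge1$, so $A/m_0\le\log(m_0/\bar m)\le A$.
Since $a^2\ge q$, it follows from \eqref{i1} that
\begin{equation}\label{AD}
A\le m_0D,\qquad \dot A+3bA\ge D.
\end{equation}
Let $\xi_1=\xi(t_0+2)$. By \eqref{i3}, $b\int_{t_0}^{t_0+2}A\di t\le\xi_1$. Hence $A(t')\le\xi_1/b$ for some $t'\in[t_0+1,t_0+2]$.
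On $[t_0,t']$ we have $bD=\mu-\xi\ge(\e-\xi_1)_+$.
Integrating the second inequality of \eqref{AD} over $[t_0,t']$, we get $(\e-\xi_1)/b\le\xi_1/b+3\xi_1$, that is,
\begin{equation}\label{xi1}
\xi(t_0+2)\ge\frac{\e}{3b+2}.
\end{equation}

\smallskip
\noindent{\it Step 3. A lower barrier for $x$.}
For $t\le t_0+2$ let $S=A+m_0\xi$ and $R=\mu Se^{2\mu y}$.
By \eqref{i3} and \eqref{AD},
$$
0\le S\le m_0\mu,\qquad \dot S\ge D+m_0\mu^2\omega\ge D+\mu\omega S.
$$
Since $\dot\mu\ge\mu^2\omega$ and $(\mu y)\dot{}\ge\mu(2-\omega)$, we obtain
$$
\dot R\ge\mu D+4\mu R,\qquad 0\le R\le5m_0\e^2.
$$
By \eqref{om}, $\mu^2\le\xi^2+2b\mu D$ and $4\mu\le b$, we have $\dot\xi\le2\xi^2+5b\mu D+bA$.
Thus $x_-=\xi-5bR$ satisfies
$$
\dot x_-\le2\xi^2-20b\xi R+bA\le2x_-^2+bA.
$$
On the other hand, $\dot x\ge2x^2+bA$, and $x=x_-=0$ for $t\ll0$. Hence $x\ge x_-$.
By \eqref{eps} and \eqref{xi1}, $x(t_0+2)\ge\e/(4b)$.

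Since $\dot x\ge2x^2$ and $x$ is finite on $(-\infty,T)$, we conclude that $T\le t_0+2+2b/\e$. Therefore
$$
\ell_0=\bar\ell(t_0)-\bar\ell(T)=2(T-t_0)+y(t_0)-y(T)\le5+\frac{4b}{\e}<L,
$$
which is a contradiction.
\end{proof}

\section{\bf Type I bifurcation}
\subsection{Log-convex nonlinearities}
\begin{proof}[Proof of Theorem~\ref{T1}]
The function $f$ satisfies \eqref{f} and $Q_f\le1$. For $N\ge10$ the assertion follows from Corollary~\ref{C}.

Let $3\le N\le9$. By our normalization, $g(0)=0$ and $g'(0)=1$. Below, $c$ and $C$ denote positive constants that depend only on $N$.
Define $K$ by $K(g(u))=\log g'(u)$, and let $\kappa=K'\ge0$.
Since $\int_0^\infty e^{-K(s)}\di s=\int_0^\infty\di u=\infty$, there is a sequence $s_j\to\infty$ such that
\begin{equation}\label{Kj}
K_j:=K(s_j+1)=o(s_j).
\end{equation}
Along an orbit we call $s=g(v)$ the level, and we follow the orbit down to level $0$.
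Since $1/Q_f=1+\kappa$, \eqref{sys} and \eqref{X} become
\begin{equation}\label{LV}
\dot s=-X,\qquad \dot m=m(N-m-X),\qquad \dot X=X(m-2a-\kappa X).
\end{equation}
With $s$ as the independent variable, we have
\begin{equation}\label{level}
-\frac{\di\log Y}{\di s}=\frac{2m}{Y}-1-\kappa(s),\qquad -\frac{\di\log m}{\di s}=\frac{m(N-m)}{Y}-1.
\end{equation}
Since $Y=r^2e^{s+K(s)}$, a pair $(m,X)\in(0,\infty)^2$ at a given level determines an orbit.

\smallskip
\noindent{\it Step 1. An invariant region.}
Let $\Phi_p(\sigma)=\sigma-p-p\log(\sigma/p)\ge0$, and put
$$
V=\Phi_{2a}(m)+\Phi_2(X),\qquad H=\Phi_{2a}(m)+\Phi_2(\max\{X,2\}).
$$
By \eqref{LV},
\begin{equation}\label{V}
\dot V=-(m-2a)^2-\kappa X(X-2).
\end{equation}
Let $\Omega=\{(m,X)\in(0,\infty)^2:H\le\Phi_{2a}(N)\}$. On $\Omega$ we have $c\le m\le N$ and $X\le C$.

The inequality $m\le N$ is preserved by \eqref{LV}. Suppose that $m\le N$ and $H>\Phi_{2a}(N)$.
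If $X>2$, then $\dot H=\dot V\le0$. If $X\le2$, then $m<2a$ and $\dot H=(m-2a)(2a-m+2-X)\le0$.
Hence $\Omega$ is invariant for increasing $t$. By \eqref{origin} and $m<N$, it contains the orbit of every regular solution.

If $g(\alpha)>s_j+1$, then integration of $-\di Y/\di s\ge2c-(1+\kappa)Y$ over $[s_j,s_j+1]$ shows that, at level $s_j$, the orbit of $v(\cdot,\alpha)$ lies in
$$
\Omega_j=\Omega\cap\{X\ge c_0e^{-K_j}\}
$$
for some $c_0=c_0(N)>0$.
In the coordinates $(\log Y,\log m)$, the set $\Omega_j$ is convex and has diameter at most $C(1+K_j)$.

Consider any orbit that lies in $\Omega_j$ at level $s_j$. At that level $V\le C(1+K_j)$, and from there on $\int\kappa X\di t\le K_j$.
Thus \eqref{V} gives
\begin{equation}\label{L2}
\int(m-2a)^2\di t\le C(1+K_j),
\end{equation}
where the integral is taken between the levels $s_j$ and $0$.
Moreover, the orbit needs time at least $c(s_j-s)$ to reach level $s$.

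\smallskip
\noindent{\it Step 2. Convergence.}
Let $(\zeta,\eta)$ be the derivative of $(\log Y,\log m)$, at fixed level, with respect to the initial point in $\Omega_j$ in a given direction.
We linearize \eqref{level} and multiply by $X$. The function $\kappa$ drops out, and we obtain
$$
\dot\zeta=-2\zeta+2\eta,\qquad \dot\eta=-(N-m)\zeta+(N-2m)\eta.
$$
For $m=2a$ the matrix of this system has trace $-2a<0$ and determinant $4a>0$.
Hence, in a suitable Euclidean norm depending only on $N$,
$$
\frac{\di}{\di t}\log|(\zeta,\eta)|\le-2c+C|m-2a|\le-c+C(m-2a)^2.
$$
By Step 1, the image of $\Omega_j$ at a fixed level $s\ge0$ has diameter at most
$$
C(1+K_j)\exp\left(-c(s_j-s)+CK_j\right).
$$
This tends to $0$ by \eqref{Kj}.
Thus, at each level, the values of $(\log Y,\log m)$ for $v(\cdot,\alpha)$ converge as $\alpha\to\infty$.
By continuous dependence, the limits form an orbit. It is defined for all $s\ge0$, lies in $\Omega$, and lies in $\Omega_j$ at level $s_j$.
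Since $Y\le C$, we have $r\to0$ as $s\to\infty$ along this orbit.
It therefore represents a singular solution $v^*$ with a first zero $r^*$, and $v(\cdot,\alpha)\to v^*$ in $C^2_{loc}(0,r^*]$.

\smallskip
\noindent{\it Step 3. Oscillation.}
Let $t_j$ be the time at which $v^*$ is at level $s_j$, and let $\tau_j=\log r^*-t_j\ge cs_j$.
By \eqref{Kj} and \eqref{L2}, the mean of $(m-2a)^2$ over $[t_j,\log r^*]$ tends to $0$.
Since $Y=m(N-m)-\dot m$ and $m$ is bounded,
\begin{equation}\label{mean}
\int_{t_j}^{\log r^*}(Y-a^2)\di t=(4a-a^2+o(1))\tau_j\to\infty.
\end{equation}
Here we used $0<a<4$.

Suppose that a solution of \eqref{linearized} with $v=v^*$ has no zero near $0$.
Then \eqref{ric} has a solution $\rho$ on some interval $(-\infty,t']$.
We have $\rho\ge0$, since otherwise $\dot\rho\ge\rho^2$ at all earlier times and $\rho$ would blow up backward in finite time.
Integrating $\dot\rho\ge Y-a^2$, we get $\int_{t_j}^{t'}(Y-a^2)\di t\le\rho(t')$, which contradicts \eqref{mean}.
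By Lemma~\ref{LI}, $f$ is of Type I.
\end{proof}

\subsection{The Joseph--Lundgren growth rate}
\begin{proof}[Proof of Theorem~\ref{T4}]
We use the constants $b$ and $q$ of Section~4. Let $v^*$ be as in Proposition~\ref{known}, and let $f_c=f(\cdot+c)$.
The singular solution for $f_c$ is $v^*-c$, and $Q_{f_c}(\ell)=Q_f(\ell+\log f'(c))$.

Suppose that $f$ is not of Type I.
By Lemma~\ref{LI}, \eqref{linearized} with $v=v^*$ has a positive solution on some interval $(0,\delta)$.
Hence $\int(|\nabla\phi|^2-f'(v^*)\phi^2)\ge0$ for $\phi\in C_0^1(B_\delta\setminus\{0\})$. This extends to $\phi\in C_0^1(B_\delta)$, because a point has zero capacity.
By Proposition~\ref{known}~(ii), $f_c$ is of Type II for large $c$. By Theorem~\ref{T3}~(ii), \eqref{lin} is not oscillatory.

Conversely, suppose that \eqref{lin} has a positive solution $z$ on an interval $[\ell_1,\infty)$. We may assume that $Q_f\ge q$ there.
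By concavity, $z'/z\le1/(\ell-\ell_1)$. Thus $f_c$ is of Type II for all large $c$, by Theorem~\ref{T3}~(i).
Fix such a $c$, and choose $\delta$ with $v^*(\delta)>c$.
By Lemma~\ref{LII} for $f_c$, $v(r,\alpha)$ is increasing in $\alpha$ when $r\le\delta$ and $\alpha$ is large. Hence $v(\cdot,\alpha)\le v^*$ on $(0,\delta]$ for large $\alpha$.

Assume by contradiction that $f$ is of Type I. Then $r_0(\alpha_j)=r^*$ for some $\alpha_j\to\infty$.
Let $d_j=v^*-v(\cdot,\alpha_j)$ and $\e_j=|d_j'(r^*)|>0$.
Along a subsequence, $d_j/\e_j$ converges in $C^1_{loc}(0,r^*]$ to a nontrivial solution $\psi$ of \eqref{linearized} with $v=v^*$.
We have $\psi(r^*)=0$ and $\psi\ge0$ on $(0,\delta)$, and hence $\psi>0$ on $(0,\delta)$.

By Proposition~\ref{known}~(i), $\rho=-r\psi'/\psi$ satisfies $\dot\rho=(\rho-a)^2+o(1)$ as $t\to-\infty$.
It follows that $\rho\to a$, since otherwise $\rho$ would blow up, forward or backward, in $(-\infty,\log\delta)$.
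By \eqref{U}, $\log f/\log f'\to q$. Using Proposition~\ref{known}~(i) again, we obtain, as $r\to0$,
$$
\psi=r^{-a+o(1)},\qquad f(v^*)=r^{-2q+o(1)},\qquad f''(v^*)=r^{2q-4+o(1)},
$$
and $v^*+r|v^{*\prime}|\le r^{2-2q+o(1)}$.
In particular, $r^{N-1}|d_j'\psi-d_j\psi'|\le r^{b+1+o(1)}\to0$ for each $j$.

Now let
$$
E_j=\Delta d_j+f'(v^*)d_j=f(v^*-d_j)-f(v^*)+f'(v^*)d_j\ge0.
$$
Green's formula gives $\int_0^{r^*}E_j\psi\,r^{N-1}\di r=0$.
Moreover, $E_j/\e_j^2\to f''(v^*)\psi^2/2$ locally uniformly in $(0,r^*]$.
By Fatou's lemma on $(0,\delta)$,
$$
\int_0^\delta f''(v^*)\psi^3r^{N-1}\di r\le-\int_\delta^{r^*}f''(v^*)\psi^3r^{N-1}\di r<\infty.
$$
This is impossible, because the integrand on the left is $r^{-b-2+o(1)}$.
\end{proof}

\section{\bf Examples}
Condition \eqref{super} holds if there is a $C^1$ function $\mu$ with $\mu(0)\le2$ and
\begin{equation}\label{R}
\frac{\di\mu}{\di\ell}+\mu^2+\sqrt{N-1}\,(Q_f-q_{JL})_+\le0\quad\text{for}\ \ell\ge0,
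\end{equation}
as one sees by taking $z=\exp\int_0^\ell\mu$.

\begin{example}\label{E1}\rm
The class in Theorem~\ref{T1} contains all nonlinearities satisfying \eqref{g}. It is closed under sums, products and $f\mapsto e^f$.
If $g'(0)>0$ and $g''\ge0$ is integrable but does not tend to $0$, then Theorem~\ref{T1} applies to $e^g$, although $q_f$ does not exist.
\end{example}

\begin{example}\label{E2}\rm
Let $N=10$ and $f(u)=e^u(1+u)^\gamma$, $\gamma>-1$. Then $f$ is of Type II if and only if $\gamma\le1/12$.

For $\gamma\le0$, $f$ is log-convex. For $\gamma>0$, put $\sigma=1+u$. Then
$$
0<\frac{\di\ell}{\di u}\le1+\frac\gamma\sigma,\qquad (Q_f-1)\frac{\di\ell}{\di u}=\frac{\gamma}{\sigma(\sigma+\gamma)}.
$$
Let $\mu=(\sigma+1)/(2\sigma^2)$, so that $\mu\le1/\sigma\le1$. If $\gamma\le1/12$, then the left side of \eqref{R}, multiplied by $\di\ell/\di u$, is at most
$$
-\Big(\frac1{2\sigma^2}+\frac1{\sigma^3}\Big)+\Big(\frac1{4\sigma^2}+\frac3{4\sigma^3}+\frac1{12\sigma^3}\Big)+\frac1{4\sigma^2}=-\frac1{6\sigma^3}<0.
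$$
Hence $f$ is of Type II. If $\gamma>1/12$, then $3\ell^2(Q_f-1)\to3\gamma>1/4$. Thus \eqref{lin} is oscillatory, and Theorem~\ref{T4} recovers the Type I result of \cite{K25}.
\end{example}

\begin{example}\label{E3}\rm
Let $N\ge10$. By \eqref{U}, every continuous $Q\ge q_{JL}$ equals $Q_f$ for some $f$.
If $Q_f=q_{JL}+\gamma(\ell+\frac14)^{-2}$ with $\gamma>1/(4\sqrt{N-1})$, then \eqref{lin} is an oscillatory Euler equation, and $f$ is of Type I.
Thus Corollary~\ref{C} is sharp.

Theorem~\ref{T4} also decides finer scales. If
$$
Q_f(\ell)=q_{JL}+\frac{1}{4\sqrt{N-1}\,\ell^2}\Big(1+\frac{\gamma}{(\log\ell)^2}\Big)\quad\text{for large}\ \ell,
$$
then \eqref{lin} is the Riemann--Weber equation, and $f$ is of Type I if and only if $\gamma>1$.
\end{example}

\begin{example}\label{E4}\rm
No pointwise bound on $Q_f$ is needed. Let $N\ge10$, and suppose that
$$
G(\ell):=\sqrt{N-1}\int_\ell^\infty(Q_f-q_{JL})_+\le\frac{1}{4\ell+1}\quad\text{for}\ \ell\ge0.
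$$
As in Hille's criterion \cite{H48}, $\mu=G+(4\ell+1)^{-1}$ satisfies \eqref{R} and $\mu(0)\le2$. Hence $f$ is of Type II.
\end{example}

\end{document}
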